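# The exact stability region of small stripes near a Turing instability with advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider reaction–diffusion systems with weak advection near a supercritical Turing instability, with any number of components and in any dimension $d\ge2$. We prove that three scalar inequalities are necessary and sufficient for spectral stability of small stripes in $L^2(\mathbb R^d)$. The criterion holds in a full neighbourhood of the Turing point, with no scaling relation between amplitude, wavenumber and advection, and without smallness of the quadratic terms. Strict inequalities imply nonlinear stability. For generic quadratic terms we find the limiting shape of the stable region. It can be attached to the onset, detached from it, or empty, and all three cases occur in two-component systems.

## 1. Known results and what is new

We study stripes $u=U(\kappa(x-ct))$, with $U$ $2\pi$-periodic, of

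$$u_t=D\Delta u+\beta B\partial_xu+f(u,\alpha),\qquad u\in\mathbb R^n,\quad \mathbf x=(x,x')\in\mathbb R\times\mathbb R^{d-1},\quad d\ge2. \tag{1}$$

The best previous results known to me are the following.

* Yang, Rademacher and Siero [1] treat $n=d=2$ with diagonal $D$ and $B$. They construct the stripes and expand the Eckhaus and zigzag curvatures of the spectrum at the origin (Theorems 3.1, 4.1, 4.4). Their Corollary 2.6 states that, for fixed $\beta\neq0$, these curvatures decide stability sufficiently close to bifurcation. It gives no range of amplitudes and is not uniform in $\beta$.
* Their sequel [2] treats perturbations on nearly square and nearly hexagonal lattices. Amplitude, advection, wavenumber detuning and quadratic nonlinearity are all scaled by one small parameter.
* Wheeler and Zumbrun [3] justify the Eckhaus criterion for general convective systems in one dimension, outside a margin around the stability boundary.
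* Mielke [4] determines the planar stability of rolls in the Swift–Hohenberg equation, which is scalar, isotropic and variational.
* De Rijk and Sandstede [5] prove nonlinear stability of planar wave trains without differential advection, assuming spectral stability.

The new results are these.

1. Theorem 1 gives an exact criterion for stability against *all* Bloch modes. It includes the boundary cases. It is uniform in the amplitude, the wavenumber, the advection and the size of the quadratic terms.
2. Corollary 2 gives the whole stable region for generic quadratic terms. Advection need not stabilise any of the small stripes.
3. The zigzag expansion in [1, Theorem 4.1] lacks a term of leading order. Formula (5) is the correct expansion, and Section 7 gives a counterexample to the earlier one.

The missing term is the transverse Benjamin–Feir–Newell term, familiar from anisotropic Ginzburg–Landau equations [6]. The reduction to small matrices follows the strategy of [3, 4]. The main new steps are the uniform inequality (17) and the minimisation in Lemma 7.

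## 2. Setting and results

Let $D,B$ be real matrices with $D+D^T>0$. Let $f=f_o+\epsilon f_e$ with $\epsilon\in[0,1]$, where $f_o$ is odd in $u$, $f_e$ is even in $u$, both are real analytic, and $f_e(0,\alpha)=0$. Put $L(\alpha)=f_u(0,\alpha)$. At $\alpha=0$ write

$$f=L(0)u+\epsilon Q[u,u]+K[u,u,u]+O(|u|^4)$$

with symmetric $Q,K$. A fixed system corresponds to $\epsilon=1$, the regime of [2] to small $\epsilon$, and an odd nonlinearity to $\epsilon=0$.

Set $S(p,z,\alpha)=L(\alpha)-pD+zB$. We scale space so that the Turing wavenumber is $1$.

**(H1)** For $p\ge0$, all eigenvalues of $S(p,0,0)$ have negative real part, except for an algebraically simple eigenvalue $0$ at $p=1$. Its continuation $\Lambda(p,z,\alpha)$ satisfies $\Lambda_\alpha\ne0$.

Derivatives of $\Lambda$ without arguments are taken at $(1,0,0)$. By (H1), $\Lambda_p=0$. Rescaling $\alpha$ and passing to a moving frame, we arrange $\Lambda_\alpha=1$ and $\Lambda_z=0$. Put

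$$\rho=-\tfrac12\Lambda_{pp},\qquad \nu=-\tfrac12\Lambda_{zz},\qquad b=\Lambda_{pz}.$$

**(H2)** $\rho>0$ and $\nu>0$.

For the systems of [1], (H2) is automatic [1, Lemma 2.2 and §3].

Let $e(p,z)$ and $e^*(p,z)$ be analytic right and left eigenvectors at $\alpha=0$, real for real arguments, with $e^*e=1$. Let $e_0,e_0^*$ be their values at $(1,0)$, and put $q=e_0^*Q[e_0,e_0]$. With $e,e^*$ evaluated at $(1,i\beta)$, the Landau coefficient is

$$\begin{gathered}\mathfrak g=-e^*\big(3K[e,e,\bar e]+2\epsilon Q[e,U_0]+2\epsilon Q[\bar e,U_2]\big),\\ U_0=-2\epsilon L(0)^{-1}Q[e,\bar e],\qquad U_2=-\epsilon S(4,2i\beta,0)^{-1}Q[e,e].\end{gathered}\tag{2}$$

Let $g$ be its value at $\beta=0$.

**(H3)** $q\ne0$, and $\epsilon$ lies in a compact set $I\subset[0,1]$ on which $g>0$.

For odd $f$, take $I=\{0\}$ and any $f_e$ with $q\neq0$. Define real numbers $\gamma$ and $Z$ by

$$\mathfrak g=g(1+i\gamma\beta)+O(\beta^2),\qquad Z=\nu-b\gamma .$$

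Let $\alpha_0(\kappa,\beta)$ solve $\operatorname{Re}\Lambda(\kappa^2,i\beta\kappa,\alpha_0)=0$. Near $\kappa=1$ it has a nondegenerate minimum $\alpha_*(\beta)$, the onset of instability. The minimum is attained at $\kappa_*(\beta)=1+O(\beta^2)$. We measure the wavenumber by

$$s=\kappa^2-\kappa_*(\beta)^2 .$$

Small stripes are parametrised by $(A,s,\beta,\epsilon)$, where $A=e_0^*\hat U_1>0$ and $\hat U_1$ is the first Fourier coefficient (Lemma 3). The spectrum in $L^2(\mathbb R^d)$ of the comoving linearisation $\mathcal L$ is the union of the spectra of the Bloch operators

$$T(\xi,Y)=D\big((\kappa\partial_\theta+i\xi)^2-Y\big)+(\beta B+c)(\kappa\partial_\theta+i\xi)+f_u(U,\alpha)$$

on $2\pi$-periodic functions. Here $\xi\in\mathbb R/\kappa\mathbb Z$, and $Y=|\eta|^2\geq 0$, where $\eta$ is the transverse wavevector. *Spectral stability* means that there is no spectrum with positive real part.

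**Theorem 1.** Assume (H1)–(H3). There is $\delta_0>0$ such that the following holds for all $\epsilon\in I$, $0<A<\delta_0$ and $|s|,|\beta|<\delta_0$. The error terms in (4), (5), (7) refer to $(A,s,\beta)\to0$ and are uniform in $\epsilon$.

**(a)** Zero is a simple eigenvalue of $T(0,0)$. For each stripe, its continuation $\mu$ satisfies

$$\operatorname{Re}\mu=-d_\parallel\xi^2-d_\perp Y+O\big((\xi^2+Y)^2\big),\tag{3}$$

where

$$d_\parallel=4\rho\,(1+o(1))-\frac{8\rho^2s^2}{gA^2}\,(1+o(1)),\tag{4}$$

$$d_\perp=2\rho s+Z\beta^2+\zeta A^2+O(s^2+\beta^4+A^4).\tag{5}$$

The constant $\zeta$ is given by (16).

**(b)** There is a continuous function $\mathcal H(A,s,\beta,\epsilon)$, defined in (20), such that the stripe is spectrally stable **if and only if**

$$d_\parallel\ge0,\qquad d_\perp\ge0,\qquad \mathcal H\ge0.\tag{6}$$

If $\mathcal H<0$, then $T(\kappa/2,Y)$ has a positive real eigenvalue for some $Y$. Whenever $d_\parallel\ge0$,

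$$\mathcal H=\min_{y\in\mathbb R}\sqrt{(\tau_0+\rho y^2)^2+\tfrac14b^2\beta^2(y-s)^2}-2\epsilon|q|A+o(\beta^2+A^2+\epsilon A),\tag{7}$$

where $\tau_0=\tfrac34\nu\beta^2+gA^2-\rho s^2$.

**(c)** Suppose that the inequalities (6) are strict. Let $m>d/2$ be an integer, and put $\mathcal X=L^1\cap H^m(\mathbb R^d)$ and $\bar u(x)=U(\kappa x)$. If $\|v_0\|_{\mathcal X}$ is small, the solution with initial value $\bar u+v_0$ is global. In the comoving frame,

$$(1+t)^{d/4}\|u-\bar u\|_{H^m}+(1+t)^{d/2}\|u-\bar u\|_{L^\infty}\le C\|v_0\|_{\mathcal X}.$$

The constants in (c) depend on the stripe.

**Corollary 2.** Let $\epsilon=1$. As $0\ne\beta\to0$, the set of points $(\hat s,\hat A)=(s/\beta^2,A/\beta^2)$ of spectrally stable stripes with $A,|s|<\delta_0$ converges to

$$\mathcal B=\Big\{(\hat s,\hat A):\ \sqrt{2\rho/g}\,|\hat s|\le\hat A\le\frac{3\nu}{8|q|},\quad 2\rho\hat s+Z\ge0\Big\}.$$

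That is, it eventually contains any compact subset of the interior of $\mathcal B$, and eventually lies in any neighbourhood of $\mathcal B$. Put $Z_*=3\nu\sqrt{2\rho g}/(8|q|)$. For small $\beta\neq0$:

1. If $Z>0$, the stripes with $\kappa=\kappa_*$ are stable from onset up to amplitude $\big(\frac{3\nu}{8|q|}+o(1)\big)\beta^2$.
2. If $-Z_*<Z<0$, stable stripes exist, but all have $A\ge\big(|Z|/\sqrt{2\rho g}-o(1)\big)\beta^2$.
3. If $Z<-Z_*$, every stripe with $0<A<\delta_0$ and $|s|<\delta_0$ is unstable.

As in [1, 2], these results concern stripes whose wavevector is parallel to the advection. The degenerate case $q=0$ with non-odd $f$ is not covered by (b). Part (a) and Proposition 6 do not use $q\ne0$.

## 3. Reduction to small matrices

In the proof of Theorem 1 we rescale time and $\alpha$ so that $\rho=1$. In a local computation, $o(1)$ tends to zero as $(A,s,\beta)\to0$ and the Bloch parameters tend to the point under study. Constants in $O$, $\lesssim$ and $\asymp$ are independent of all parameters, except in Section 8.

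### The stripes

The profile equation is

$$\kappa^2DU''+\kappa(\beta B+c)U'+f(U,\alpha)=0.\tag{8}$$

Put $c_0=-\kappa^{-1}\operatorname{Im}\Lambda(\kappa^2,i\beta\kappa,\alpha_0)$.

**Lemma 3.** For small $(A,s,\beta)$ and all $\epsilon\in[0,1]$, equation (8) has an analytic family of solutions $(U,\alpha,c)$ with $e_0^*\hat U_1=A$. Up to translation, it contains all small nonzero solutions with small $(\alpha,c,s,\beta)$. Moreover:

* $A\mapsto-A$ sends $(U(\theta),\alpha,c)$ to $(U(\theta+\pi),\alpha,c)$;
* $\beta\mapsto-\beta$ sends it to $(U(-\theta),\alpha,-c)$;
* if $\epsilon=0$, then $U(\theta+\pi)=-U(\theta)$;
* $\alpha=\alpha_0+(g+o(1))A^2$ and $c=c_0+O(A^2)$.

*Proof.* This is the standard argument for bifurcation from a simple eigenvalue; compare [1, Theorem 3.1]. Write $U=A(2e_0\cos\theta+v)$ with $e_0^*\hat v_1=0$. Since the noncritical part of the linearisation is invertible, every small nonzero solution has this form after translation, with $v$ small. Divide (8) by $A$. At the origin, the derivative in $(v,\alpha,c)$ is

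$$(D\partial_\theta^2+L(0))v+2\alpha L'(0)e_0\cos\theta-2ce_0\sin\theta .$$

It is an isomorphism onto $L^2$, by (H1) and $e_0^*L'(0)e_0=1$. The implicit function theorem gives the family, and uniqueness gives the symmetries.

Write $\alpha=\alpha_0+\alpha_2A^2+O(A^4)$ and $c=c_0+c_2A^2+O(A^4)$. Let $e_1,e_1^*$ be the critical eigenvectors of $S(\kappa^2,i\beta\kappa,\alpha_0)$, with $e_0^*e_1=e_1^*e_1=1$. Solving for the harmonics $0$ and $2$ at order $A^2$, and projecting the first harmonic at order $A^3$, gives

$$\alpha_2\,e_1^*L'(\alpha_0)e_1+i\kappa c_2=\mathfrak g(s,\beta).\tag{9}$$

Here $\mathfrak g(s,\beta)$ is the expression (2) formed at wavenumber $\kappa$, parameter $\alpha_0$ and speed $c_0$. At $s=0$ we have $\kappa-1,\alpha_0,c_0=O(\beta^2)$, so $\mathfrak g(0,\beta)=g(1+i\gamma\beta)+O(\beta^2)$. In particular $\alpha_2=g$ at $s=\beta=0$. ∎

### The dispersion relation

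At $A=0$, the critical eigenvalue for the wavevector $(k,\eta)$ is

$$\lambda_0(k,Y)=\Lambda(k^2+Y,i\beta k,\alpha_0)+ic_0k .$$

Write $\Lambda(p,iv,\alpha)=R(p,v^2,\alpha)+ivJ(p,v^2,\alpha)$ with real analytic $R,J$. Put $\varphi(p)=R(p,\beta^2p,\alpha_0)$. The definitions of $\alpha_0$ and $\kappa_*$ give

$$\varphi(\kappa^2)=0,\qquad \varphi'(\kappa^2)=-(2+o(1))s,\qquad \varphi''=-2+o(1).$$

Also $\operatorname{Re}\lambda_0=\varphi(k^2+Y)-(\nu+o(1))\beta^2Y$. With $\sigma=k^2+Y-\kappa_*^2$, Taylor's formula therefore gives, near the critical sphere,

$$\begin{aligned}\operatorname{Re}\lambda_0&=s^2-\sigma^2+o(s^2+\sigma^2)-(\nu+o(1))\beta^2Y,\\ \operatorname{Im}\lambda_0&=\beta k\big(b(\sigma-s)+O(\sigma^2+s^2+\beta^2)\big).\end{aligned}\tag{10}$$

### The reduced matrices

Since $D+D^T>0$, the Bloch operators are uniformly sectorial, and their spectra lie in $\operatorname{Re}\lambda<-1$ for large $Y$. So only a compact set of Bloch parameters matters.

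At $A=s=\beta=0$, the operator $T(\xi,Y)$ acts on the Fourier mode $\ell$ as $S((\ell+\xi)^2+Y,0,0)$. Call $\ell$ *critical* if $(\ell+\xi)^2+Y=1$. There is at most one critical index, except at two points.

* **(S)** At $(\xi,Y)=(0,0)$, the critical indices are $\pm1$.
* **(R)** At $(\xi,Y)=(1/2,3/4)$, there are two as well. Multiplication by $e^{i\theta/2}$ identifies $T(\kappa/2+\xi,Y)$ with the expression $T(\xi,Y)$ acting on antiperiodic functions. We use this shifted $\xi$. The critical indices are then $\pm\frac12$.

Near each point, analytic perturbation theory gives a spectral subspace whose dimension is the number of critical indices. The rest of the spectrum stays uniformly in the left half-plane. As coordinates on this subspace we use $V\mapsto e_0^*\hat V_\ell$, with $\ell$ critical. Then $T$ is represented by an analytic matrix $M$. At $A=0$ it is diagonal, with entries $\lambda_0(\ell\kappa+\xi,Y)$. In cases (S) and (R) we list the positive index first.

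**Lemma 4.**

(i) In cases (S) and (R), $M_{22}(\xi)=\overline{M_{11}(-\xi)}$ and $M_{21}(\xi)=\overline{M_{12}(-\xi)}$. Replacing $\beta$ by $-\beta$ replaces $M$ by $\overline M$.

(ii) In all cases, the diagonal entries are even in $A$ and equal

$$\lambda_0(\ell\kappa+\xi,Y)-(g+o(1))A^2+O(\epsilon A^2).$$

(iii) In case (R), $M_{12}/(\epsilon A)$ is analytic and equals $2q+o(1)$.

(iv) In case (S), $M$ is even in $A$. At $\xi=Y=0$ it is singular, and

$$M=-A^2\begin{pmatrix}\mathfrak g&\mathfrak g\\ \bar{\mathfrak g}&\bar{\mathfrak g}\end{pmatrix}+O(A^4),\qquad \mathfrak g=\mathfrak g(s,\beta).$$

*Proof.* The maps $V\mapsto\bar V$ and $V(\theta)\mapsto\overline{V(-\theta)}$ give (i).

The shift by $\pi$ conjugates $T$ at $A$ to $T$ at $-A$, and multiplies the $\ell$-th coordinate by $e^{i\pi\ell}$. Hence all entries are even in $A$, except the off-diagonal entries in case (R), which are odd. If $\epsilon=0$, the shift commutes with $T$, so those entries vanish. They are therefore divisible by $\epsilon A$.

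At the base point, with $s=\beta=0$, the term of order $A$ in $T$ is $4\epsilon A\cos\theta\,Q[e_0,\cdot]$. First-order perturbation theory gives (iii). If also $\epsilon=0$, the leading perturbation is

$$A^2\big(gL'(0)+12\cos^2\theta\,K[e_0,e_0,\cdot]\big),\qquad g=-3e_0^*K[e_0,e_0,e_0].$$

Its diagonal entries are $(g-2g)A^2$. Analyticity in $\epsilon\in[0,1]$ gives (ii).

For (iv), differentiate (8) to obtain

$$T(0,0)U'=0,\qquad T(0,0)\partial_AU=-(\partial_A\alpha)f_\alpha-\kappa(\partial_Ac)U'.$$

The first identity shows that $M$ is singular. Apply the spectral projection to both identities, and use (9) and $M=O(A^2)$. This gives $M(1,-1)^T=O(A^3)$ and $M(1,1)^T=-2A^2(\mathfrak g,\bar{\mathfrak g})^T+O(A^3)$. Evenness in $A$ improves the error to $O(A^4)$. ∎

For a $2\times2$ matrix $M$, let $\lambda_{\max}$ be the largest real part of an eigenvalue, and put

$$m_+=-\operatorname{Re}M_{11},\quad m_-=-\operatorname{Re}M_{22},\quad \tau=\frac{m_++m_-}2,\quad h=\frac{M_{11}-M_{22}}2,\quad w^2=M_{12}M_{21}.$$

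Subscripts $r,i$ denote real and imaginary parts. Note that $m_+m_-=\tau^2-h_r^2$.

**Lemma 5.** (i) If $m_\pm>0$ and $m_+m_->|w|^2$, then $\lambda_{\max}<0$.

(ii) If $\tau>0$, then $-\lambda_{\max}$ has the sign of

$$\Phi=\tau^2-h_r^2+h_i^2-w_r^2+w_i^2-\frac{(h_rh_i+w_rw_i)^2}{\tau^2}.$$

*Proof.* An eigenvalue with $\operatorname{Re}\lambda\ge0$ would give $|w|^2=|\lambda-M_{11}||\lambda-M_{22}|\ge m_+m_-$. This proves (i). For (ii), write $h^2+w^2=(a_1+ia_2)^2$ with $a_1\ge0$. Then

$$\lambda_{\max}=a_1-\tau,\qquad \Phi=(\tau^2-a_1^2)(1+a_2^2/\tau^2).\tag{11}$$

This proves (ii). ∎

## 4. The sideband modes

We work in case (S). Put $X=2\xi$, $W=X^2$ and

$$G=\tau|_{\xi=Y=0}=(g+o(1))A^2 .$$

Choose the analytic root $w=(1+o(1))G$. By Lemma 4(i):

* $\tau$ and $w_r$ are even in both $\xi$ and $\beta$;
* $h_r$ is odd in $\xi$ and even in $\beta$;
* $h_i$ is even in $\xi$ and odd in $\beta$;
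* $w_i$ is odd in both.

Together with Lemma 4(iv), this allows us to write

$$h_r=-2X\mathsf h,\qquad h_i=-\beta\Gamma G+j,\qquad w_r=G\omega_1,\qquad w_i=\beta XG\omega_2 .$$

Here $\Gamma=\gamma+o(1)$ is independent of $(W,Y)$, and $j$ vanishes at $W=Y=0$. The functions $\tau,\mathsf h,\Gamma,j/\beta,\omega_1,\omega_2$ are analytic in $(W,Y,s,\beta^2,A^2)$ on a fixed neighbourhood of zero.

In this section, subscripts $W,Y$ denote derivatives at $W=Y=0$, and $\mathsf h_0=\mathsf h(0,0)$. At $(k,Y)=(\kappa,0)$,

$$\partial_k\operatorname{Re}\lambda_0=2\kappa\varphi'(\kappa^2),\qquad \partial_Y\operatorname{Re}\lambda_0=\varphi'(\kappa^2)-(\nu+o(1))\beta^2 .$$

At $s=\beta=0$, the quadratic part of $\lambda_0(1+\xi,Y)$ is $-(X+Y)^2$. Consequently

$$\begin{aligned}
&\tau=G+\tau_WW+\tau_YY+(1+o(1))Y^2+O(W^2+WY),\\
&\tau_W=1+o(1),\qquad \tau_Y=(2+o(1))s+(\nu+o(1))\beta^2+O(A^2),\\
&\mathsf h=\mathsf h_0+(1+o(1))Y+O(W),\qquad \mathsf h_0=(1+o(1))s+O(A^2),\\
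&j_Y=(b+o(1))\beta .
\end{aligned}\tag{12}$$

Put $\mathsf k=2\Gamma\mathsf h+G\omega_1\omega_2$, so that $h_rh_i+w_rw_i=h_rj+\beta XG\mathsf k$. Then $\Phi=\Phi_1+\Phi_2+\Phi_3+\Phi_4$ exactly, where

$$\begin{aligned}
\Phi_1&=\tau^2-4W\mathsf h^2,\\
\Phi_2&=\beta^2\Gamma^2G^2-2\beta\Gamma Gj-G^2\omega_1^2+\beta^2G^2W\omega_2^2,\\
\Phi_3&=-\beta^2W(G\mathsf k/\tau)^2,\\
\Phi_4&=j^2\,\frac{m_+m_-}{\tau^2}+4\beta Wj\,\frac{G\mathsf h\mathsf k}{\tau^2}.
\end{aligned}\tag{13}$$

### Proof of Theorem 1(a)

At $W=Y=0$ the eigenvalues of $M$ are $0$ and $-2G$. Thus zero is simple and $\Phi(0,0)=0$. By (11), expansion (3) holds with

$$d_\parallel=2\Phi_W/G,\qquad d_\perp=\Phi_Y/(2G).\tag{14}$$

From (12) and (13), $\Phi_W=(2+o(1))G-(4+o(1))s^2$. This is (4). Also

$$d_\perp=\tau_Y-\beta\Gamma j_Y-G\,\omega_1(0,0)\,(\omega_1)_Y .$$

This is analytic in $(s,\beta^2,A^2)$. By (12), its terms linear in $s$ and $\beta^2$ are $2s+(\nu-b\gamma)\beta^2$.

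To find the coefficient of $A^2$, take $s=\beta=0$. Then

$$U=2Ae_0\cos\theta+A^2(U_0+2U_2\cos2\theta)+O(A^3),$$

and $T(0,Y)$ preserves odd functions. Put $p=1+Y$, and let $e,e^*$ be evaluated at $(p,0)$. On odd functions, the critical eigenvalue at $A=0$ is simple, with eigenfunction $e\sin\theta$. Second-order perturbation theory gives

$$\mu=\Lambda(p,0,0)+A^2\big(g\Lambda_\alpha(p,0,0)+\Theta(p)\big)+O(A^4),$$

analytically in $Y$, where

$$\begin{aligned}\Theta(p)=e^*\Big(&3K[e_0,e_0,e]+2\epsilon Q[U_0-U_2,e]\\&+4\epsilon^2Q\big[e_0,(\Lambda(p,0,0)-S(p+3,0,0))^{-1}Q[e_0,e]\big]\Big).\end{aligned}\tag{15}$$

Hence (5) holds with

$$\zeta=-g\Lambda_{p\alpha}-\Theta'(1).\tag{16}$$

This proves (a). ∎

The Taylor expansion (3) is informative only on a set that shrinks with $A$. The next proposition controls a fixed neighbourhood.

**Proposition 6.** There is $r_0>0$ with the following property for all small $(A,s,\beta)$ with $A>0$. If $d_\parallel\ge0$ and $d_\perp\ge0$, then $\lambda_{\max}<0$ whenever $0<|\xi|+Y\le r_0$.

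*Proof.* By (4), $s^2\le(\frac12+o(1))G$. Put $\sigma_\pm=s+Y+\xi^2\pm\kappa X$. Lemma 4(iv) and analyticity give $M_{11}=\lambda_0(\kappa+\xi,Y)-(1+o(1))G$. So (10) yields, on a small fixed neighbourhood,

$$m_\pm\ge\tfrac13G+\tfrac12(\sigma_\pm^2+\nu\beta^2Y).$$

If $\max m_\pm\ge4G$, then $m_+m_-\ge\frac43G^2>|w|^2$, and Lemma 5(i) applies. We may therefore assume

$$m_\pm\asymp\tau\asymp A^2,\qquad |X|+Y+|s|\lesssim A .$$

Set

$$N=W+(A+\beta^2)Y,\qquad P=2sY+Y^2=O(AY),\qquad V=\nu\beta^2Y\ge0 .$$

For a function $F(W,Y)$, let $\mathcal R[F]=F-F(0,0)-F_WW-F_YY$. We estimate the four terms of (13).

*The term $\Phi_1$.* By (12), $\tau-G=W+P+V+o(N)$ and $\mathsf h^2-\mathsf h_0^2=P+o(N)$. Since $\mathcal R[\tau^2]=2G\mathcal R[\tau]+(\tau-G)^2$,

$$\mathcal R[\Phi_1]=2GY^2+(W+P+V)^2-4WP+o(N^2).$$

*The term $\Phi_2$.* Its second derivatives are $O(\beta^2G+G^2)=o(A^2)$. Hence $\mathcal R[\Phi_2]=o(N^2)$.

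*The term $\Phi_3$.* We have $\mathsf k=O(A)$, $\mathsf k-\mathsf k(0,0)=O(W+Y)$ and $G/\tau-1=O(N/A^2)$. Therefore $(G\mathsf k/\tau)^2-\mathsf k(0,0)^2=O(N)$, and $\mathcal R[\Phi_3]=O(\beta^2N^2)$.

*The term $\Phi_4$.* It vanishes to second order at the origin. Moreover $m_+m_-/\tau^2\asymp1$ and $G\mathsf h\mathsf k/\tau^2=O(1)$. Thus

$$\mathcal R[\Phi_4]=\Phi_4\ge C^{-1}j^2-C|\beta|W|j|\ge-C'\beta^2W^2 .$$

It remains to bound the main part from below. We have

$$E_*:=(W+P+V)^2-4WP=(W-P-V)^2+4WV\ge0,$$

and

$$(W+V)^2=(W-V)^2+4WV\le2E_*+2P^2\lesssim E_*+GY^2 .$$

So $2GY^2+E_*\gtrsim N^2$. For small parameters this absorbs all the errors, and

$$\Phi\ \ge\ \tfrac12G\,d_\parallel W+2G\,d_\perp Y+C^{-1}\big(W+(A+\beta^2)Y\big)^2 .\tag{17}$$

The right side is positive unless $W=Y=0$. Lemma 5(ii) finishes the proof. ∎

## 5. The resonant modes

In case (R), advection detunes the frequencies of the two resonant modes. The next lemma will show that the stability threshold is nevertheless attained exactly at $\xi=0$. Its hypothesis $a\ge s^2$ will come from the Eckhaus condition.

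**Lemma 7.** Let $a>0$ and $s,\varkappa\in\mathbb R$ with $a\ge s^2$. For $W\ge0$ and $y\in\mathbb R$ put

$$t=a+y^2+W,\qquad F(W,y)=(t^2-4Wy^2)\Big(1+\frac{\varkappa^2(y-s)^2}{t^2}\Big).$$

Then $F$ attains its minimum, and at every minimiser $W=0$ and $\partial_WF>0$.

*Proof.* Write $F=\Pi(1+E)$, with $E=\varkappa^2(y-s)^2/t^2$ and

$$\Pi=t^2-4Wy^2=a^2+2a(y^2+W)+(y^2-W)^2 .$$

So $F$ tends to infinity at infinity and has a minimiser. There $\partial_yF=0$ and $\partial_WF\ge0$, with equality if $W>0$. It suffices to exclude a minimiser with $\partial_WF=\partial_yF=0$.

By symmetry we may assume $s\ge0$. We may also assume $y\ge0$: if $\varkappa s\neq0$, replacing a negative $y$ by $-y$ lowers $F$, and otherwise $F$ is even in $y$. The equations $\partial_WF=0$ and $\partial_yF-2y\,\partial_WF=0$ read

$$t(t-2y^2)(1+E)=\Pi E,\qquad 4y(y^2-W)(1+E)=\Pi\,\varkappa^2(s-y)/t^2.\tag{18}$$

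Multiply the second by $s-y$ and compare with the first. This gives

$$(a+W)^2-y^4=4y(y^2-W)(s-y).$$

If $0\le y\le s$, then

$$(a+W)^2-y^4\ \ge\ s^4-y^4\ \ge\ 4y^3(s-y)\ \ge\ 4y(y^2-W)(s-y).$$

Equality forces $W=0$, $a=s^2$ and $y=s>0$. This contradicts the second equation in (18).

If $y>s$, that equation gives $W\ge y^2$. Then

$$F\ge a^2+4ay^2>(a+s^2)^2=F(0,s),$$

so the point is not a minimiser. ∎

We now work in case (R). Put

$$y=Y+\tfrac14\kappa^2-\kappa_*^2,\qquad \sigma_\pm=y+\xi^2\pm\kappa\xi,\qquad w_0=2\epsilon|q|A,\qquad \delta^2=\beta^2+A^2+\epsilon A .$$

If $d_\parallel\ge0$, then (4) gives $\tau_0\asymp\beta^2+A^2$ and $\tau_0\ge(1-o(1))s^2$. In particular $\delta^2\asymp\tau_0+w_0$. In that case Lemma 4 and (10) give

$$\begin{aligned}
m_\pm&=(1+o(1))(\tau_0+\sigma_\pm^2)+O(\epsilon A^2),\qquad w=(1+o(1))w_0,\\
h_i&=\tfrac12b\beta(y-s)+\beta\,O(\xi^2+y^2+\delta^2).
\end{aligned}\tag{19}$$

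The last line uses that $h_i$ is odd in $\beta$. Fix a small $r_1>0$ such that the $o(1)$ terms in (19) have modulus below $1/2$ for $|\xi|,|Y-\frac34|\le r_1$ and small parameters. Define

$$\mathcal H=\min_{|Y-3/4|\le r_1}\big(|M_{11}|-|M_{12}|\big)\Big|_{\xi=0}.\tag{20}$$

At $\xi=0$ the trace of $M$ is real, and $\det M=|M_{11}|^2-|M_{12}|^2$. Thus $\mathcal H<0$ gives a positive real eigenvalue. Also $\Phi=\det M$ at $\xi=0$, provided $\tau>0$.

**Proposition 8.** Suppose $d_\parallel\ge0$. Then (7) holds. If moreover $\mathcal H\ge0$ and the parameters are small, then

$$\epsilon A\lesssim\beta^2+A^2,\tag{21}$$

and $\lambda_{\max}\le0$ for $|\xi|,|Y-\frac34|\le r_1$. The inequality is strict if $\xi\ne0$ or $\mathcal H>0$.

*Proof. Step 1: the limit problem.* Take any sequence of parameters with $(A,s,\beta)\to0$ and $d_\parallel\ge0$. Along a subsequence,

$$(s/\delta,\ \beta/\delta,\ \tau_0/\delta^2,\ w_0/\delta^2)\to(\tilde s,\tilde\beta,a,\tilde w),\qquad a\ge\tilde s^2 .$$

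Set $(\xi,y)=\delta(\tilde\xi,\tilde y)$ and $\varkappa=b\tilde\beta/2$. By (19), locally uniformly in $(\tilde\xi,\tilde y)$,

$$\delta^{-2}(\tau,h_r,h_i,w)\to\big(a+\tilde y^2+\tilde\xi^2,\ -2\tilde\xi\tilde y,\ \varkappa(\tilde y-\tilde s),\ \tilde w\big).\tag{22}$$

The functions $\tau,h,w$ have uniformly bounded derivatives in $(\xi,y)$. So the second and third derivatives of the rescaled functions are bounded, and (22) holds in $C^2_{\rm loc}$.

*Step 2: formulas (7) and (21).* At $\xi=0$, (19) gives $|M_{11}|-|M_{12}|\ge\frac12y^2-C\delta^2$, while the value at $y=0$ is $O(\delta^2)$. So the minimum in (20) is attained at $y=O(\delta)$. The same is true of the minimum in (7). By (22), both $\mathcal H$ and the main term of (7), divided by $\delta^2$, converge to

$$\min_{\tilde y}\sqrt{(a+\tilde y^2)^2+\varkappa^2(\tilde y-\tilde s)^2}-\tilde w .\tag{23}$$

Since the sequence was arbitrary, (7) follows.

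Now let $\mathcal H\ge0$. Taking $y=s$ in (7) gives $w_0\le\tau_0+s^2+o(\tau_0+w_0)$, and hence (21). It follows that $\delta^2\asymp\tau_0$ and $m_\pm\ge\frac13(\tau_0+\sigma_\pm^2)$. In particular $\tau>0$, and the claims at $\xi=0$ follow from Lemma 5(ii).

*Step 3: $\xi\neq0$.* Suppose the claim fails. Then there is a sequence as in Step 1, with $\mathcal H\ge0$, and there are points $(\xi,y)$ with $\xi\ne0$ and $\lambda_{\max}\ge0$. Now $a>0$.

Lemma 5(i) gives $m_+m_-\le|w|^2\lesssim\delta^4$. Therefore $\sigma_\pm=O(\delta)$, and so $\xi,y=O(\delta)$. We may assume that the rescaled points converge to some $(\tilde\xi_*,\tilde y_*)$. By (22),

$$\delta^{-4}\Phi\to F(\tilde\xi^2,\tilde y)-\tilde w^2\quad\text{in }C^2_{\rm loc},$$

where $F$ is the function of Lemma 7 with parameters $a,\tilde s,\varkappa$. We have $\Phi\le0$ at our points, and (23) is nonnegative. Hence

$$F(\tilde\xi_*^2,\tilde y_*)\le\tilde w^2\le\min F(0,\cdot)=\min F .$$

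By Lemma 7, $\tilde\xi_*=0$ and $\partial_WF(0,\tilde y_*)>0$. Far along the sequence, $\partial_\xi^2\Phi$ is therefore positive on the segment from $(0,y)$ to $(\xi,y)$. Since $\Phi$ is even in $\xi$, this gives $\Phi(\xi,y)>\Phi(0,y)\ge0$, a contradiction. ∎

## 6. Proofs of Theorem 1(b) and Corollary 2

*Proof of Theorem 1(b).* The conditions (6) are necessary, by (3) and the remark after (20). Formula (7) is part of Proposition 8.

Assume (6). Propositions 6 and 8 cover fixed neighbourhoods of (S) and (R). The remaining relevant values of $(\xi/\kappa,Y)$ form a compact set, and each of its points has at most one critical index. If there is none, the spectrum is strictly stable nearby.

If there is one, then $Y>0$ at that point, because a critical index with $Y=0$ occurs only at (S). By Lemma 4(ii) and (10), the critical eigenvalue nearby has real part at most

$$(1+o(1))s^2-(g+o(1))A^2-(\nu+o(1))\beta^2Y+C\epsilon A^2 .$$

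By (4), $s^2\le(\frac12+o(1))gA^2$. By (21), $\epsilon A^2=o(\beta^2+A^2)$. So this real part is at most $-C^{-1}(A^2+\beta^2)$ on a neighbourhood of the point. A finite covering determines $\delta_0$. ∎

The proof also shows the following. If (6) holds strictly, then the simple eigenvalue $0$ of $T(0,0)$ is the only Bloch eigenvalue with nonnegative real part.

*Proof of Corollary 2.* Let $\epsilon=1$, and shrink $\delta_0$ if necessary. For a stable stripe, (21) gives $A=O(\beta^2)$, and then (4) gives $s=O(\beta^2)$. On bounded sets of $(\hat s,\hat A)$, formulas (4), (5) and (7) give

$$\frac{gA^2d_\parallel}{4\rho\beta^4}\to g\hat A^2-2\rho\hat s^2,\qquad \frac{d_\perp}{\beta^2}\to2\rho\hat s+Z,\qquad \frac{\mathcal H}{\beta^2}\to\tfrac34\nu-2|q|\hat A .$$

The convergence is uniform, the last limit being taken where $d_\parallel\geq0$. So the convergence to $\mathcal B$ follows from (6).

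At $s=0$, (4) gives $d_\parallel>0$ for every small $A>0$, and this proves case 1. If $Z<0$, the Eckhaus and zigzag conditions in $\mathcal B$ can be met exactly when $\hat A\ge|Z|/\sqrt{2\rho g}$. Comparing this bound with $3\nu/(8|q|)$ gives cases 2 and 3. ∎

By Lemma 3, $\alpha-\alpha_*=\beta^4(\rho\hat s^2+g\hat A^2+o(1))$ on the stable set. In cases 1 and 2, the stable region in the $(\kappa,\alpha)$-plane thus has width of order $\beta^2$ and height of order $\beta^4$.

## 7. All three cases occur

Take $D=\operatorname{diag}(1,\frac72)$ and $B=-\frac25D=\operatorname{diag}(1,0)-\frac75\,\mathrm{Id}$. Let

$$f=L(\alpha)u+\big(\tfrac12u_1^2+\tfrac18u_2^2\big)\binom11+u_1u_2^2\binom{\vartheta-1}{7\vartheta+1},\qquad L(0)=\begin{pmatrix}3&-1\\14&-\frac72\end{pmatrix},$$

with any unfolding $L(\alpha)$ for which $\Lambda_\alpha=1$. The case $\vartheta=0$ includes the example of [1, §5.1], written in a moving frame.

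The matrix $L(0)-pD$ has trace $-\frac12-\frac92p$ and determinant $\frac72(p-1)^2$, so (H1) holds. Since $S(p,z,0)=L(0)-(p+\frac25z)D$, the quadratic part of $\Lambda(p,z,0)$ is $-\frac7{10}(p-1+\frac25z)^2$. Hence

$$\rho=\tfrac7{10},\qquad\nu=\tfrac{14}{125},\qquad b=-\tfrac{14}{25}.$$

Put $t=\frac25i\beta$. Up to errors $O(\beta^2)$,

$$e=\binom1{2-t},\qquad e^*=\frac{(14,\,-2+t)}{10+4t},\qquad U_0=\frac17\binom{10}{44},\qquad U_2=\frac1{42}\binom{22-31t}{20-34t}.$$

Thus $q=\frac65$. To the same order,

$$3K[e,e,\bar e]=(12-4t)\binom{\vartheta-1}{7\vartheta+1},\qquad 2Q[e,U_0]+2Q[\bar e,U_2]=\Big(\frac{16}3-\frac{109}{42}t\Big)\binom11 .$$

Substituting into (2),

$$\mathfrak g=\frac{128-(\frac{1054}{21}+84\vartheta)t}{10+4t}+O(\beta^2)=\frac{64}5\Big(1-\Big(\frac{5323}{6720}+\frac{21}{32}\vartheta\Big)t\Big)+O(\beta^2).$$

So $g=\frac{64}5$ for every $\vartheta$, and

$$\frac Z\nu=-\frac{1963}{3360}-\frac{21}{16}\vartheta,\qquad\frac{Z_*}\nu=\frac{\sqrt7}2\approx1.32 .$$

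| $\vartheta$ | $Z/\nu$ | stable region for small $\beta\neq0$ |
|---|---|---|
| $-1$ | $2447/3360\approx0.73$ | attached to the onset |
| $0$ | $-1963/3360\approx-0.58$ | nonempty and detached from the onset |
| $1$ | $-6373/3360\approx-1.90$ | empty |

**Comparison with [1, Theorem 4.1].** The coefficients in that theorem depend on $K$ only through $e_0^*K[e_0,e_0,e_0]$. In our family this number is independent of $\vartheta$, and so are $\kappa_*$ and $\alpha_*$. At $s=0$ and $A\to0$, that theorem would therefore make $d_\perp$ independent of $\vartheta$ up to $O(\beta^4)$. But (5) gives $d_\perp\to Z\beta^2+O(\beta^4)$, which depends on $\vartheta$. So the theorem does not hold as stated. It omits the contribution $-b\gamma\beta^2$ of the nonlinear frequency shift.

## 8. Nonlinear stability

We prove Theorem 1(c). The splitting of the semigroup is that of Johnson and Zumbrun [7]; see [5] for the planar case without differential advection. Constants now depend on the stripe.

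**Linear estimates.** Let $\mathbf k=(\xi,\eta)$. Near $\mathbf k=0$ we have $\operatorname{Re}\mu\le-C^{-1}|\mathbf k|^2$ and $|\mu|\le C|\mathbf k|$. The eigenfunction can be chosen as $\phi_{\mathbf k}=\bar u'+O(|\mathbf k|)$ in every $C^l$ norm, with $\phi_{-\mathbf k}=\overline{\phi_{\mathbf k}}$. By Section 6 and uniform sectoriality, the Bloch transform gives

$$e^{t\mathcal L}v=\int\chi(\mathbf k)e^{i\mathbf k\cdot\mathbf x+\mu t}\phi_{\mathbf k}(x)\,\tilde v(\mathbf k)\,d\mathbf k+O_{H^m}\big(e^{-t/C}\|v\|_{H^m}\big).$$

Here $\chi$ is a smooth even cutoff equal to $1$ near zero. The function $\tilde v$ is the critical Bloch coefficient of $v$, and $|\tilde v|\lesssim\|v\|_{L^1}$.

Take a smooth function $\chi_1(t)$ that vanishes near $t=0$ and equals $1$ for $t\ge1$. Define

$$S_1(t)v=\chi_1(t)\int\chi\, e^{i\mathbf k\cdot\mathbf x+\mu t}\,\tilde v\,d\mathbf k,\qquad S_2(t)=e^{t\mathcal L}-\bar u'S_1(t).$$

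Plancherel's theorem, and direct integration for the $L^\infty$ bound, give

$$\begin{aligned}
\|S_1(t)v\|_{H^m}&\lesssim(1+t)^{-d/4}\|v\|_{\mathcal X},\\
\|\nabla_{t,\mathbf x}S_1(t)v\|_{H^{m+1}}+\|S_2(t)v\|_{H^m}&\lesssim(1+t)^{-d/4-1/2}\|v\|_{\mathcal X},\\
\|e^{t\mathcal L}v\|_{L^\infty}&\lesssim(1+t)^{-d/2}\|v\|_{\mathcal X}.
\end{aligned}\tag{24}$$

**The nonlinear problem.** Write $u=\bar u_\psi+v$, where a subscript $\psi$ means evaluation at $x+\psi(\mathbf x,t)$. In the comoving frame, (1) becomes $(\partial_t-\mathcal L)(v+\bar u'\psi)=\mathcal N$, where

$$\begin{aligned}
\mathcal N={}&f(\bar u_\psi+v)-f(\bar u_\psi)-f_u(\bar u)v+|\nabla\psi|^2D\bar u''_\psi+2\psi_xD(\bar u''_\psi-\bar u'')\\
&+\big((\Delta\psi)D+\psi_x(\beta B+c)-\psi_t\big)(\bar u'_\psi-\bar u').
\end{aligned}$$

It suffices to solve

$$(\psi,v)(t)=(S_1,S_2)(t)v_0+\int_0^t(S_1,S_2)(t-t')\,\mathcal N(t')\,dt' .\tag{25}$$

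Since $S_1(0)=0$, a solution has $\psi(0)=0$ and $v(0)=v_0$, and differentiating $\psi$ in $t$ produces no boundary term. We use the norm

$$\|(\psi,v)\|_*=\sup_{t\ge0}\Big\{(1+t)^{d/4}\|\psi\|_{H^m}+(1+t)^{d/4+1/2}\big(\|v\|_{H^m}+\|\nabla_{t,\mathbf x}\psi\|_{H^{m+1}}\big)\Big\}.$$

Every term of $\mathcal N$ is at least quadratic and contains a factor $v$ or a derivative of $\psi$. The algebra property of $H^m$ and the Cauchy–Schwarz inequality give, on a small ball,

$$\|\mathcal N(t)\|_{\mathcal X}\lesssim(1+t)^{-(d+1)/2}\|(\psi,v)\|_*^2,$$

together with the corresponding Lipschitz bound. Since $(d+1)/2>1$,

$$\int_0^t(1+t-t')^{-a}(1+t')^{-(d+1)/2}\,dt'\lesssim(1+t)^{-a}\qquad\text{for }0\le a\le\tfrac{d+1}2 .$$

By (24), the right side of (25) is a contraction on a ball of radius $C\|v_0\|_{\mathcal X}$. This gives the global solution and the $H^m$ bound.

Finally, $u-\bar u=(v+\bar u'\psi)+O(\psi^2)$, and $\|\psi\|_{L^\infty}^2\lesssim(1+t)^{-d/2}\|v_0\|_{\mathcal X}^2$. Duhamel's formula for $v+\bar u'\psi$ and the last line of (24) give the $L^\infty$ bound. ∎
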